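\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathbf a}
\newcommand{\fx}{\mathbf x}
\newcommand{\fy}{\mathbf y}
\newcommand{\fz}{\mathbf z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A Gaussian proof of the projection inequality]
{A Gaussian proof of the projection inequality for antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of $\RR^n$ is a \emph{weak antichain} if none of its points exceeds
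another one strictly in every coordinate. Engel, Mitsis, Pelekis, and Reiher
proved that the $(n-1)$-dimensional Hausdorff measure of a weak antichain in
$[0,1]^n$ is at most the sum of the measures of its $n$ coordinate projections.
We give a short, self-contained proof. It rests on the fact that the Gaussian
density is both a product and a mixture of indicator functions of balls.
It needs no differentiability theorem, no area formula, and no reduction to
special antichains.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The study of large antichains begins with the following result from~\cite{Sperner},
in which $[n]=\{1,\dots,n\}$.

\begin{theorem}[Sperner]
A family of subsets of $[n]$ none of which contains another has at most
$\binom{n}{\lfloor n/2\rfloor}$ members.
\end{theorem}

This is a statement about the coordinatewise order on $\{0,1\}^n$, and we are
concerned with its counterpart for the solid cube. Fix $n\ge2$. For
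$\fx,\fy\in\RR^n$ we write $\fx\le\fy$ if $x_i\le y_i$ for all $i\in[n]$, and
$\fx\ll\fy$ if all these inequalities are strict. A set is an \emph{antichain}
if no two distinct points of it satisfy $\fx\le\fy$, and a \emph{weak antichain}
if no two satisfy $\fx\ll\fy$. The map $\pi_i\colon\RR^n\to\RR^{n-1}$ omits the
$i$-th coordinate.

Size will mean Hausdorff outer measure. Let $\lambda$ be Lebesgue outer measure
on $\RR^{n-1}$ and let $\omega$ be the volume of the unit ball of $\RR^{n-1}$.
Then $\cH^{n-1}(A)=\lim_{\delta\to0}\cH^{n-1}_\delta(A)$, where
\[
 \cH^{n-1}_\delta(A)=\inf\Bigl\{\sum\nolimits_j
 \omega\bigl(\tfrac12\diam U_j\bigr)^{n-1}\colon
 A\subseteq\bigcup\nolimits_jU_j\text{ and }\diam U_j\le\delta
 \text{ for all }j\Bigr\}
\]
and the covers are countable. In particular, a closed Euclidean ball
$B(\fz,r)\subseteq\RR^n$ contributes $\omega r^{n-1}$ to such a sum. On
$\RR^{n-1}$ one has $\cH^{n-1}=\lambda$ (see~\cite[Theorem~2.5]{EG}).
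Our aim is a simple proof of the \emph{projection inequality}
\cite[Theorem~1.3]{EMPR}.

\begin{theorem}[Engel, Mitsis, Pelekis, and Reiher]\label{thm:main}
Every weak antichain $A\subseteq[0,1]^n$ satisfies
\[
 \cH^{n-1}(A)\le\sum_{i=1}^n\cH^{n-1}\bigl(\pi_i(A)\bigr)\,.
\]
Hence $\cH^{n-1}(A)\le n$, and the Hausdorff dimension of $A$ is at most $n-1$.
\end{theorem}

The union of the facets through the origin attains the bound $n$, and
Janzer~\cite{Janzer} showed that there are antichains attaining it as well.
For sets meeting every chain in at most $k$ points, Pelekis and
Vlas\'ak~\cite{PV} deduced the bound $kn$, which Campbell~\cite{Campbell}
proved to be attained.

The proof in~\cite{EMPR} first obtains the inequality up to a constant factor
from a discrete analogue. For antichains it then removes the factor by means of
an additivity lemma, the almost everywhere differentiability of monotone
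functions, and the theorems of Lusin, Egoroff, and Vitali. Three further steps
lead to arbitrary weak antichains. Recently Dong and Mu~\cite{DM} proved sharp
inequalities for oblique projections, which imply the bound $n$. They view $A$
as part of a Lipschitz graph and invoke McShane's extension theorem,
Rademacher's theorem, and the area formula. These tools can be applied to
coordinate projections too, but the analytic core of the problem, namely the
construction of efficient covers, is then left to the area formula.

We construct the covers directly, without looking for tangent planes. Apart
from the identity $\cH^{n-1}=\lambda$, which serves only to read the right side
of Theorem~\ref{thm:main}, we use nothing beyond basic Lebesgue integration.
Given a bounded weak antichain $A\subseteq\RR^n$, consider the open set
\[
 D=\{\fx\in\RR^n\colon \fx\ll\fa\text{ for some }\fa\in A\}\,.
\]
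For $i\in[n]$ and $\fy\in\pi_i(D)$, the line $\pi_i^{-1}(\fy)$ meets $D$ in an
open half-line that is unbounded below. Call its endpoint $p_i(\fy)$. As $D$ is
open, the $i$-th coordinate of $p_i$ is lower semicontinuous, so
$p_i\colon\pi_i(D)\to\RR^n$ is a Borel map. We can thus define a Borel measure
$\mu$ on $\RR^n$ by
\[
 \mu(E)=\sum_{i=1}^n\lambda\bigl(p_i^{-1}(E)\bigr)\,.
\]
Since $p_i^{-1}(E)\subseteq\pi_i(E)$, it satisfies
\begin{equation}\label{eq:mu}
 \mu(E)\le\sum_{i=1}^n\lambda\bigl(\pi_i(E)\bigr)\,.
\end{equation}
The notation $D$, $p_i$, $\mu$ is kept throughout. Our basic estimate says that
if a Gaussian is bisected by $D$, then its $\mu$-integral is at least its
integral over a hyperplane through its centre.

\begin{lemma}\label{lem:gauss}
If $\fz\in\RR^n$ satisfies $\int_De^{-\pi\|\fx-\fz\|^2}\dd\fx=\frac12$, then
\[
 \int_{\RR^n}e^{-\pi\|\fx-\fz\|^2}\dd\mu(\fx)\ge1\,.
\]
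\end{lemma}

The ingredients of our argument are classical. Lemma~\ref{lem:gauss} is a weak
form of Gaussian isoperimetry~\cite{Borell}. Up to normalisation, the integral
in its conclusion is the sum of the geometric influences of Keller, Mossel, and
Sen~\cite{KMS}. We prove it by the resampling argument familiar from the
Efron--Stein inequality~\cite{ES}, together with the old device of comparing a
square with a disc (cf.~\cite{Polya}). Combining half-full balls with an
isoperimetric inequality and a Vitali covering is the standard route to Gustin's
boxing inequality~\cite{Gustin}; see also~\cite{EB}. Our contribution is the
observation that a bisected Gaussian in place of a half-full ball gives the
sharp constant with little effort.

\subsection*{Organisation}
Lemma~\ref{lem:gauss} is proved in Section~\ref{sec:gauss}. In
Section~\ref{sec:balls} we use it to cover $A$ by balls, and
Theorem~\ref{thm:main} follows in Section~\ref{sec:main}.
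Section~\ref{sec:conc} contains a by-product concerning skewed projections.

\section{The Gaussian inequality}\label{sec:gauss}

The idea is to walk from one random point to another, changing one coordinate
at a time. This reduces the problem to one dimension.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
After a translation we may assume $\fz=\zero$. Let $\gamma$ be the probability
measure on $\RR$ with density $e^{-\pi t^2}$. For $s\in\RR$ put
$q(s)=\gamma((-\infty,s))$. The square $[-|s|,|s|]^2$ has
$\gamma\otimes\gamma$-measure $(2q(s)-1)^2$, and its inscribed disc has measure
$\int_0^{|s|}2\pi re^{-\pi r^2}\dd r=1-e^{-\pi s^2}$. Comparing the two gives
\begin{equation}\label{eq:one}
 4q(s)\bigl(1-q(s)\bigr)\le e^{-\pi s^2}\,.
\end{equation}

Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent with law $\gamma$, and set
\[
 Z_i=(Y_1,\dots,Y_i,X_{i+1},\dots,X_n)\qquad\text{for }0\le i\le n\,.
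\]
Call two points \emph{separated} if exactly one of them lies in $D$. By
hypothesis the independent points $Z_0$ and $Z_n$ are separated with
probability $\frac12$. Whenever they are, so are $Z_{i-1}$ and $Z_i$ for some
$i\in[n]$.

The common projection $\fy=\pi_i(Z_{i-1})=\pi_i(Z_i)$ has density
$e^{-\pi\|\fy\|^2}$ and is independent of $(X_i,Y_i)$. If $\fy\notin\pi_i(D)$,
then $Z_{i-1}$ and $Z_i$ are not separated. Otherwise let $s$ be the $i$-th
coordinate of $p_i(\fy)$. The two points are separated precisely when exactly
one of $X_i,Y_i$ is less than $s$, which has conditional probability
$2q(s)(1-q(s))$. By~\eqref{eq:one} and $\|\fy\|^2+s^2=\|p_i(\fy)\|^2$, the union
bound yields
\[
 \frac12\le\frac12\sum_{i=1}^n\int_{\pi_i(D)}e^{-\pi\|p_i(\fy)\|^2}\dd\fy
 =\frac12\int_{\RR^n}e^{-\pi\|\fx\|^2}\dd\mu(\fx)\,.\qedhere
\]
\end{proof}

\section{Heavy balls}\label{sec:balls}

\subsection{Overview}
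This section compares Hausdorff measure with $\mu$.

\begin{prop}\label{prop:cover}
If $A\subseteq\RR^n$ is a bounded weak antichain and $G\supseteq A$ is open,
then $\cH^{n-1}(A)\le\mu(G)$.
\end{prop}

For $\theta\in(0,1)$, call a closed ball $B(\fz,r)$ with $r>0$
\emph{$\theta$-heavy} if
\begin{equation}\label{eq:heavy}
 \mu\bigl(B(\fz,r)\bigr)\ge\theta\,\omega r^{n-1}\,.
\end{equation}
Balls centred at a point of $A$ need not be heavy, but heavy balls can always
be found nearby.

\begin{lemma}\label{lem:heavy}
For every $\theta\in(0,1)$ there is a constant $K$ such that for every
$\fa\in A$ there are $\theta$-heavy balls $B(\fz,r)$ of arbitrarily small
radius with $\|\fa-\fz\|\le Kr$.
\end{lemma}

We postpone the proof to Subsection~\ref{subsec:heavy}. The proposition follows
from the lemma by the usual Vitali argument (cf.~\cite[Section~1.5]{EG}), which
we give in full.

\begin{proof}[Proof of Proposition~\ref{prop:cover} assuming Lemma~\ref{lem:heavy}]
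We may suppose $\mu(G)<\infty$. Fix $\theta\in(0,1)$ and $\delta>0$, and let
$\cF$ be the family of $\theta$-heavy balls in $G$ of radius at most $\delta$.
For $m=0,1,2,\dots$ in turn, select a maximal collection of mutually disjoint
members of $\cF$ that have radii in $(2^{-m-1}\delta,2^{-m}\delta]$ and avoid all
balls selected earlier. This produces countably many disjoint balls
$B_j=B(\fz_j,r_j)$, and by maximality every member of $\cF$ meets some $B_j$ of
at least half its radius. By~\eqref{eq:heavy},
\begin{equation}\label{eq:sum}
 \sum\nolimits_j\omega r_j^{n-1}\le\mu(G)/\theta<\infty\,.
\end{equation}

Consider an integer $k$ and a point $\fa\in A$ outside the closed set
$\bigcup_{j\le k}B_j$. Lemma~\ref{lem:heavy} provides a ball $B(\fz,r)\in\cF$
that avoids this set and satisfies $\|\fa-\fz\|\le Kr$. It meets some $B_j$ with
$r\le2r_j$, and necessarily $j>k$. Thus
\[
 \|\fa-\fz_j\|\le Kr+r+r_j\le Mr_j\,,\qquad\text{where }M=2K+3\,.
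\]
So $A$ is covered by the balls $B_j$ with $j\le k$ together with the balls
$B(\fz_j,Mr_j)$ with $j>k$, whence
\[
 \cH^{n-1}_{2M\delta}(A)\le\sum_{j\le k}\omega r_j^{n-1}
 +M^{n-1}\sum_{j>k}\omega r_j^{n-1}\,.
\]
Letting $k\to\infty$ and using~\eqref{eq:sum}, we get
$\cH^{n-1}_{2M\delta}(A)\le\mu(G)/\theta$. Now let $\delta\to0$ and then
$\theta\to1$.
\end{proof}

\subsection{Finding heavy balls}\label{subsec:heavy}
We slide a Gaussian along the diagonal until $D$ bisects it, and then write it
as a mixture of concentric balls.

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
We shall find $C=C(n,\theta)$ such that for all $\fa\in A$ and $\rho>0$ some
$\theta$-heavy ball $B(\fz,r)$ satisfies
\[
 \|\fa-\fz\|\le C\rho\qquad\text{and}\qquad\rho/C\le r\le C\rho\,.
\]
Then $K=C^2$ is as required. Replacing $A$ by its image under
$\fx\mapsto(\fx-\fa)/\rho$ divides both sides of~\eqref{eq:heavy} by
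$\rho^{n-1}$, so we may assume $\fa=\zero$ and $\rho=1$.

Now $D$ contains $(-\infty,0)^n$ and, since $A$ is a weak antichain, is disjoint
from $[0,\infty)^n$. Let $\one=(1,\dots,1)$ and choose $T=T(n)>0$ with
$q(T)^n>\frac12$, where $q$ is as in Section~\ref{sec:gauss}. The continuous
function
\[
 \varphi(t)=\int_De^{-\pi\|\fx-t\one\|^2}\dd\fx
\]
satisfies $\varphi(-T)\ge q(T)^n>\frac12$ and $\varphi(T)\le1-q(T)^n<\frac12$.
Hence Lemma~\ref{lem:gauss} applies to some $\fz=t\one$ with
$\|\fz\|\le T\sqrt n$.

Put $w(r)=2\pi re^{-\pi r^2}$, so that $e^{-\pi u^2}=\int_u^\infty w(r)\dd r$
for $u\ge0$. Fubini's theorem gives
\begin{align*}
 \int_0^\infty\omega r^{n-1}w(r)\dd r
 &=\int_{\RR^{n-1}}e^{-\pi\|\fy\|^2}\dd\fy=1\,,\\
 \int_0^\infty\mu\bigl(B(\fz,r)\bigr)w(r)\dd r
 &=\int_{\RR^n}e^{-\pi\|\fx-\fz\|^2}\dd\mu(\fx)\ge1\,.
\end{align*}
In other words, $\omega r^{n-1}w(r)$ is a probability density on $(0,\infty)$,
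with respect to which the ratio $h(r)=\mu(B(\fz,r))/(\omega r^{n-1})$ has mean
at least $1$. Moreover, $h\le n$ by~\eqref{eq:mu}. As the density depends on $n$
alone, we can choose $C=C(n,\theta)\ge T\sqrt n$ so that the complement of
$[1/C,C]$ has probability less than $(1-\theta)/n$. If we had $h<\theta$
throughout $[1/C,C]$, the mean of $h$ would be less than $\theta+(1-\theta)=1$.
So $B(\fz,r)$ is $\theta$-heavy for some $r\in[1/C,C]$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

No measurability was assumed in Proposition~\ref{prop:cover}, so it only remains
to choose $G$. As in~\cite{EMPR}, we intersect cylinders over supersets of the
projections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i\in[n]$ take any open set $G_i\subseteq\RR^{n-1}$ containing
$\pi_i(A)$. The set $G=\bigcap_{i=1}^n\pi_i^{-1}(G_i)$ is open and contains $A$,
so Proposition~\ref{prop:cover} and~\eqref{eq:mu} give
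\[
 \cH^{n-1}(A)\le\mu(G)\le\sum_{i=1}^n\lambda(G_i)\,.
\]
The infimum of $\lambda(G_i)$ over all choices of $G_i$ is
$\lambda(\pi_i(A))=\cH^{n-1}(\pi_i(A))$, which proves the projection inequality.
Each $\pi_i(A)$ lies in $[0,1]^{n-1}$, so $\cH^{n-1}(A)\le n$, and the finiteness
of this measure implies the bound on the dimension.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Let $\Delta(\fx)=(x_1-x_n,\dots,x_{n-1}-x_n)$. Dong and
Mu~\cite[Corollary~1.4]{DM} used the area formula to show that weak antichains
satisfy
\begin{equation}\label{eq:skew}
 \cH^{n-1}(A)\le\cH^{n-1}\bigl(\Delta(A)\bigr)\,,
\end{equation}
and thereby settled the conjecture on skewed projections
\cite[Conjecture~5.3]{EMPR}. For bounded $A\ne\varnothing$, which is all the
conjecture requires, this also follows from Proposition~\ref{prop:cover}.

Indeed, every line $\Delta^{-1}(\fy)$ meets $D$ in a half-line, whose endpoint
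$p(\fy)$ is again a Borel function of $\fy$. Let $\psi$ be a smooth function on
$\RR^n$ with compact support. Integrating first along axis-parallel lines, and
then along diagonal lines by means of the volume-preserving substitution
$\fx=(\fy,0)+t\one$, we find
\[
 \int_{\RR^n}\psi\dd\mu=\int_D\sum_{i=1}^n\partial_i\psi(\fx)\dd\fx
 =\int_{\RR^{n-1}}\psi\bigl(p(\fy)\bigr)\dd\fy\,.
\]
So $\mu$ is the image of Lebesgue measure under $p$, and
$\mu(\Delta^{-1}(V))=\lambda(V)$ for every open $V\subseteq\RR^{n-1}$. Applying
Proposition~\ref{prop:cover} to $G=\Delta^{-1}(V)$ for all open
$V\supseteq\Delta(A)$ yields~\eqref{eq:skew}.

\begin{thebibliography}{99}

\bibitem{Borell}
C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space},
Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{Campbell}
J.~M. Campbell, \emph{On a conjecture on $k$-antichains in the unit $n$-cube},
arXiv:2606.28606 (2026).

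\bibitem{DM}
Y.~Dong and L.~Mu, \emph{Sharp projection inequalities for antichains in cone
orders}, arXiv:2610.14563 (2026).

\bibitem{ES}
B.~Efron and C.~Stein, \emph{The jackknife estimate of variance},
Ann. Statist. \textbf{9} (1981), 586--596.

\bibitem{EMPR}
K.~Engel, Th.~Mitsis, Chr.~Pelekis, and Chr.~Reiher, \emph{Projection
inequalities for antichains}, Israel J. Math. \textbf{238} (2020), 61--90;
arXiv:1812.06496.

\bibitem{EB}
S.~Eriksson-Bique, \emph{A new Hausdorff content bound for limsup sets},
arXiv:2201.13412 (2022).

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine properties of
functions}, revised ed., CRC Press, Boca Raton, FL, 2015.

\bibitem{Gustin}
W.~Gustin, \emph{Boxing inequalities}, J. Math. Mech. \textbf{9} (1960),
229--239.

\bibitem{Janzer}
B.~Janzer, \emph{A note on antichains in the continuous cube},
Mathematika \textbf{66} (2020), 514--516.

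\bibitem{KMS}
N.~Keller, E.~Mossel, and A.~Sen, \emph{Geometric influences},
Ann. Probab. \textbf{40} (2012), 1135--1166.

\bibitem{PV}
Chr.~Pelekis and V.~Vlas\'ak, \emph{On $k$-antichains in the unit $n$-cube},
Publ. Math. Debrecen \textbf{96} (2020), 503--511.

\bibitem{Polya}
G.~P\'olya, \emph{Remarks on computing the probability integral in one and two
dimensions}, Proceedings of the Berkeley Symposium on Mathematical Statistics
and Probability, Univ. of California Press, 1949, 63--78.

\bibitem{Sperner}
E.~Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge},
Math. Z. \textbf{27} (1928), 544--548.

\end{thebibliography}

\end{document}
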